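# DENSITIES OF VECTORS OF LINEAR FUNCTIONALS OF TWO PARAMETER POISSON–DIRICHLET RANDOM MEASURES AND THEIR EXACT SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density of the mean of a two-parameter Poisson–Dirichlet process for all $0<\alpha<1$ and $\theta>-\alpha$, in every dimension, and for every base measure under which the mean exists and has a density. The formula holds at each point off the boundary of the support. We then prove that the law of the mean has exactly $\theta+\alpha$ more derivatives than the base measure. This is an equivalence, valid throughout the Besov and Sobolev scales. It is local on the real line, but not in higher dimensions. Necessary and sufficient conditions for the density to be Hölder continuous or to lie in $L^p$ follow, together with a sharp bound on the size of the set where it is infinite.

## 1. Introduction

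Fix $0<\alpha<1$ and $\theta>-\alpha$. Let $V_1,V_2,\ldots$ be independent, with $V_k$ distributed as $\mathrm{Beta}(1-\alpha,\theta+k\alpha)$, and put $W_k=V_k\prod_{j<k}(1-V_j)$. Arranged in decreasing order, these weights have the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$ of Pitman and Yor [17]. Attaching independent labels with common law $H$ to them produces a random probability measure $\tilde P_{\alpha,\theta}$. Its linear functionals $\tilde P_{\alpha,\theta}(f)$ occur as occupation times of Bessel processes and as parameters of interest in Bayesian nonparametrics.

James, Lijoi and Prünster [12] found the density of $\tilde P_{\alpha,\theta}(f)$ by inverting a generalized Cauchy–Stieltjes transform. Their main result, Theorem 3.1 of [12], concerns one nonnegative function $f$ and $\theta\ge0$. Negative values of $\theta$ are reached indirectly, through a mixture identity. The inversion is carried out at points $y$ where $|f-y|^{\alpha-1}$ is $H$-integrable.

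We remove these restrictions. Theorem 3.1 below gives the density for any $\mathbb R^d$-valued $f$ and any $\theta>-\alpha$, at every point off the boundary of the support. A formula of this kind does not show how regular the density is, and Theorem 4.1 answers that question: the law of $\tilde P_{\alpha,\theta}(f)$ has $s+\theta+\alpha$ derivatives if and only if the law of $f$ under $H$ has $s$ derivatives. The order $s$ is any real number, so singular base measures are included.

Section 2 reviews earlier work and recalls the link with stable processes. Section 3 contains the density formula and Section 4 the results on smoothness. Section 5 studies the points at which the density is infinite, and Section 6 gives examples. The proofs occupy Appendices A–C.

The law of $\tilde P_{\alpha,\theta}(f)$ depends on $H$ and $f$ only through $\eta=H\circ f^{-1}$. We therefore work with

$$M=M_{\alpha,\theta}(\eta)=\sum_{k\ge1}W_kX_k,\tag{1}$$

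where the $X_k$ are i.i.d. with law $\eta$ on $\mathbb R^d$ and independent of the weights. We call $\eta$ *admissible* if $\int|x|^\alpha\eta(dx)<\infty$ and $\eta$ is not carried by an affine hyperplane. The first condition is necessary and sufficient for (1) to converge absolutely [12, 19], and the second is necessary for a density to exist. Throughout, $\eta$ is admissible, $Q$ is the law of $M$, $C_\eta$ is the closed convex hull of the support of $\eta$, and

$$\beta=\theta+\alpha>0.$$

The letters $c$ and $C$ denote positive constants that may depend on the data fixed in a given argument.

## 2. Related work and preliminaries

### 2.1. Transforms and their inversion

The method of transform and inversion goes back to Cifarelli and Regazzini [5], who treated the Dirichlet process. Regazzini, Guglielmi and Di Nunno [18] extended that theory to vectors of Dirichlet means. The transform of a $\mathrm{PD}(\alpha,\theta)$ mean is due to Tsilevich [24]; see Kerov and Tsilevich [14] for several dimensions, James [10] for higher orders and Pitman [16] for a survey. Gurland's inversion formula is applied to real-valued functionals in [19] and [13], and further explicit laws appear in [11]. More recently, Dolera and Favaro [7] gave a single representation of the density for nonnegative $f$ and all $\theta>0$. They also studied the variance of the process and its joint law with the mean. The recovery of $\eta$ from $Q$ is the subject of [8].

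The closest results on smoothness that we know of belong to potential theory. For symmetric stable processes, Bogdan and Sztonyk [3] showed that a suitable power bound on the Lévy measure of balls makes the potential kernel continuous away from the origin, and they proved a partial converse. Sztonyk [22] obtained Hölder regularity of order at most $2\alpha$ under such bounds. These are analogues of part of the case $\theta=\alpha$ of Corollary 4.2 below. We know of no earlier equivalence like Theorem 4.1.

### 2.2. A stable representation

Put $N=d+1$, $\mathbb R^N_*=\mathbb R^N\setminus\{0\}$ and $\bar x=(x,1)$. For a finite measure $\mu$ on $\mathbb R^d$ and $\gamma\in\mathbb R$, define the *homogeneous extension* of $\mu$ to $\mathbb R^N_*$ by

$$\mu^{[\gamma]}(A)=\int_{\mathbb R^d}\int_0^\infty\mathbb I_A(t\bar x)\,t^{\gamma-1}\,dt\,\mu(dx).\tag{2}$$

Let $Z_\tau=(Y_\tau,T_\tau)\in\mathbb R^d\times\mathbb R^+$ be the Lévy process that equals the sum of its jumps and has Lévy measure $\nu=\alpha\,\eta^{[-\alpha]}/\Gamma(1-\alpha)$. It is strictly $\alpha$-stable, and $\mathbb E e^{-i\langle\xi,Z_\tau\rangle}=e^{-\tau\Psi(\xi)}$ with

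$$\Psi(\xi)=\int(1-e^{-i\langle\xi,z\rangle})\,\nu(dz)=\int(i\langle\xi,\bar x\rangle)^\alpha\,\eta(dx).\tag{3}$$

All complex powers are principal. Admissibility gives $c|\xi|^\alpha\le\operatorname{Re}\Psi(\xi)\le|\Psi(\xi)|\le C|\xi|^\alpha$. Hence $Z_\tau$ has a density $h_\tau$ whose derivatives of all orders are bounded. We omit the index when $\tau=1$.

By Proposition 14 of [17], the ranked normalized jumps of $T$ have law $\mathrm{PD}(\alpha,\theta)$ under the probability measure $c_\theta T^{-\theta}\,\mathbb P$, where $c_\theta=\Gamma(\theta+1)/\Gamma(\theta/\alpha+1)$. Thus

$$\mathbb E\,\varphi(M)=c_\theta\,\mathbb E[T^{-\theta}\varphi(Y/T)],\tag{4}$$

and $Q$ has the density

$$q(y)=q_{\alpha,\theta}(y)=c_\theta\int_0^\infty t^{d-\theta}h(t\bar y)\,dt\in[0,\infty].\tag{5}$$

We always use this version. It is lower semicontinuous by Fatou's lemma.

## 3. The density of $M_{\alpha,\theta}(\eta)$

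For $v,y\in\mathbb R^d$ and $j=0,1,\ldots$, set

$$\phi_j=\phi_j(v,y)=\int(1+i\langle v,x-y\rangle)^{\alpha-j}\,\eta(dx).$$

Let $\Lambda_0=\phi_0^{-\theta/\alpha}$ and, for $n\ge1$,

$$\Lambda_n=\frac{1}{(\theta+1)_{n-1}}\sum_\pi\Big\{\prod_{j=1}^{k-1}(\theta+j\alpha)\Big\}\,\phi_0^{-\theta/\alpha-k}\prod_{j=1}^k(1-\alpha)_{n_j-1}\,\phi_{n_j}.\tag{6}$$

The sum runs over the partitions $\pi$ of $\{1,\ldots,n\}$, the numbers $n_1,\ldots,n_k$ are the block sizes of $\pi$, and $(a)_m$ is the rising factorial.

**Theorem 3.1.** *Let $n$ be the least nonnegative integer such that $\kappa:=\theta+n>d$. For every $y\notin\partial C_\eta$,*

$$q(y)=\lim_{r\downarrow0}\frac{Q(B(y,r))}{|B(y,r)|}=\frac{\Gamma(\kappa)}{(2\pi)^d\,\Gamma(\kappa-d)}\lim_{R\to\infty}\int_{|v|\le R}\Lambda_n(v,y)\,dv,\tag{7}$$

*where both limits exist in $[0,\infty]$. Moreover, $q(y)>0$ if and only if $y$ is interior to $C_\eta$. If $\theta>d$, the integral converges absolutely and (7) holds for all $y$.*

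The validity of (7) almost everywhere follows fairly directly from the known transforms. The work lies in reaching every interior point with no assumption on the local behavior of $\eta$.

For $d=1$, formula (7) becomes

$$q(y)=\frac1\pi\int_0^\infty\operatorname{Re}\left\{\begin{array}{ll}(\theta-1)\,\phi_0^{-\theta/\alpha},&\theta>1,\\[2pt] \theta\,\phi_1\phi_0^{-\beta/\alpha},&0<\theta\le1,\\[2pt] (1-\alpha)\,\phi_2\phi_0^{-\beta/\alpha}+\beta\,\phi_1^2\phi_0^{-\beta/\alpha-1},&-\alpha<\theta\le0\end{array}\right\}dv.\tag{8}$$

Theorem 5.1 will show that, off $\partial C_\eta$, this integral converges absolutely whenever $q(y)<\infty$.

## 4. Exact smoothness

From now on, $(\mathcal X^s)_{s\in\mathbb R}$ is either a Besov scale $B^s_{p,\ell}$ with $1\le p,\ell\le\infty$, or a Sobolev scale $H^s_p=(1-\Delta)^{-s/2}L^p$ with $1<p<\infty$. We write $\mathcal C^s=B^s_{\infty,\infty}$, which is the usual Hölder space when $s>0$ is not an integer. Smoothness is always understood across $\partial C_\eta$ as well as inside it.

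**Theorem 4.1.** *Let $s\in\mathbb R$.*

(i) *If $\eta$ has bounded support, then*

$$\eta\in\mathcal X^s(\mathbb R^d)\quad\Longleftrightarrow\quad Q\in\mathcal X^{s+\theta+\alpha}(\mathbb R^d).$$

(ii) *For every admissible $\eta$,*

$$\eta^{[-\alpha]}\in\mathcal X^s_{\rm loc}(\mathbb R^N_*)\quad\Longleftrightarrow\quad Q^{[\theta]}\in\mathcal X^{s+\theta+\alpha}_{\rm loc}(\mathbb R^N_*).$$

On the half-space $\{t>0\}$, a homogeneous extension is exactly as smooth as the original measure. Its smoothness along $\{t=0\}$ records the behavior of the measure at infinity. Statement (ii) is therefore the form that (i) takes for unbounded support; see Example 6.1.

The first consequence is the best regularity shared by all base measures.

**Corollary 4.1.** *The density $q$ belongs locally to $B^\beta_{1,\infty}$. It belongs locally to $L^p$ if $d(1-1/p)<\beta$, and to $\mathcal C^{\beta-d}$ if $\beta>d$. None of these exponents can be improved when $\eta$ has bounded support and an atom.*

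For a given base measure, one obtains necessary and sufficient conditions.

**Corollary 4.2.** *Let $\eta$ have bounded support.*

(i) *If $\beta<d$ and $1<p<\infty$, then $q\in L^p$ if and only if $y\mapsto\int|x-y|^{\beta-d}\eta(dx)$ is locally in $L^p$.*

(ii) *If $0<\sigma<\beta$, then $q\in\mathcal C^\sigma$ if and only if $\eta(B(x,r))\le Cr^{d+\sigma-\beta}$ for all $x$ and all $r\le1$.*

(iii) *If $\sigma>\beta$, then $q\in\mathcal C^\sigma$ if and only if $\eta$ has a density in $\mathcal C^{\sigma-\beta}$. In particular, $q\in C^\infty$ if and only if $\eta$ has a $C^\infty$ density.*

On the line the equivalence can be localized, with no condition on the support.

**Theorem 4.2.** *Let $d=1$, $s\in\mathbb R$ and let $I$ be an open interval. Then $\eta\in\mathcal X^s_{\rm loc}(I)$ if and only if $Q\in\mathcal X^{s+\theta+\alpha}_{\rm loc}(I)$. In particular, $\eta$ and $Q$ have the same singular support.*

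Example 6.2 shows that this fails in the plane, for all values of the parameters.

**Remark 4.1.** The assumption $\alpha>0$ is essential. For $\alpha=0$ and a Bernoulli$(w)$ base measure, $Q$ is $\mathrm{Beta}(\theta w,\theta(1-w))$. This law lies in $B^\sigma_{1,\infty}$ only for $\sigma\le\theta\min(w,1-w)$, although $\eta\in B^0_{1,\infty}$. For the Dirichlet process, the gain in smoothness thus depends on the sizes of the atoms.

## 5. Points of infinite density

Let $\Sigma=\{y:q(y)=\infty\}$. By Theorem 3.1, this is the set of interior points of $C_\eta$ at which the limits in (7) are infinite. Define

$$\mathscr R(y)=\int_0^1r^{\beta-d-1}\,\eta(B(y,r))\,dr.\tag{9}$$

For $\beta<d$, this is finite exactly when $\int|x-y|^{\beta-d}\eta(dx)$ is finite.

**Theorem 5.1.**

(i) *Every interior point $y$ of $C_\eta$ with $\mathscr R(y)=\infty$ belongs to $\Sigma$.*

(ii) *If $d=1$, $y\notin\partial C_\eta$ and $\mathscr R(y)<\infty$, then the integral in (8) converges absolutely and $y\notin\Sigma$.*

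(iii) *If $\beta\le d$, the Hausdorff dimension of $\Sigma$ is at most $d-\beta$, and this bound is attained.*

(iv) *The density is finite and continuous on $\mathbb R^d$ for every admissible $\eta$ if and only if $\theta+\alpha>d$.*

Thus, on the line, the exponent $\alpha-1$ in the integrability condition of [12] is replaced by the sharp exponent $\theta+\alpha-1$. By (5), $q(y)$ is then a multiple of a conditional moment of a bivariate stable vector. Parts (i) and (ii) for $d=1$ are therefore close to the criteria of Cioczek-Georges and Taqqu [6] for such moments.

**Remark 5.1.** When $d\ge2$, the converse of (i) is false; see Example 6.2. In that case we do not have an explicit description of $\Sigma$ in terms of $\eta$.

## 6. Examples

**Example 6.1** (Cauchy base measure). Let $\eta$ be the standard Cauchy law on $\mathbb R$. Cauchy's integral formula gives $\phi_j=(1+|v|-ivy)^{\alpha-j}$. Each line of (8) then returns $q(y)=1/\{\pi(1+y^2)\}$, as the stability of the Cauchy law requires. The extensions $\eta^{[-\alpha]}$ and $Q^{[\theta]}$ have densities $t^{-\alpha}/\{\pi(x^2+t^2)\}$ and $t^{\theta}/\{\pi(x^2+t^2)\}$ on $\{t>0\}$. Although $Q=\eta$, the gain of $\theta+\alpha$ derivatives is visible along $\{t=0\}$.

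**Example 6.2** (Singularities along segments). Let $\eta$ be uniform on the four vertices of a square in $\mathbb R^2$. Take $y=ua+(1-u)b$, where $a\ne b$ are vertices and $0<u<1$. On the event

$$\{X_1=a,\ X_2=b,\ |V_1-u|<r,\ 1-V_2<r\}$$

one has $|M-y|\le Cr$. Hence $Q(B(y,r))\ge cr^{1+\theta+2\alpha}$ for small $r$, although $\eta$ vanishes near $y$.

If $[a,b]$ is a side, then $q$ vanishes on one side of it but does not vanish to infinite order at $y$. So $q$ is not smooth near $y$. If $[a,b]$ is a diagonal and $\theta+2\alpha<1$, then $q(y)=\infty$ by (7), whereas $\mathscr R(y)<\infty$.

**Example 6.3** (Finite-dimensional distributions). Let $A_0,\ldots,A_d$ be a measurable partition with $H(A_l)=w_l>0$. The density of $(\tilde P_{\alpha,\theta}(A_1),\ldots,\tilde P_{\alpha,\theta}(A_d))$ is given by (7) with

$$\phi_j=\sum_{l=0}^dw_l\,(1+iv_l-i\langle v,y\rangle)^{\alpha-j},\qquad v_0=0.$$

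For $\theta=0$ and $\theta=\alpha$, these are the laws of occupation times on $d+1$ rays studied in [2]. A closed form for $\alpha=1/2$ is given in [4]. When $\beta>d$, Corollary 4.1 shows that the exact Hölder–Zygmund order of the density is $\beta-d$.

**Example 6.4** (Mean and variance). Let $H$ be a law on $\mathbb R$ with at least three support points and a finite moment of order $2\alpha$. Take $f(x)=(x,x^2)$. For every $\theta>-\alpha$, the mean and variance of $\tilde P_{\alpha,\theta}$ have joint density $(m,w)\mapsto q(m,w+m^2)$, with $q$ given by (7).

Suppose that $H$ has bounded support and a bounded density. Then $\eta(B(x,r))\le Cr$, and no larger exponent is possible because $\eta$ is carried by a parabola. By Corollary 4.2, the joint density lies in $\mathcal C^\sigma$, for $\sigma>0$, if and only if $\sigma\le\theta+\alpha-1$.

## APPENDIX A: PROOF OF THEOREM 3.1

Translating $\eta$ by $-y$ replaces $Y$ by $Y-yT$. We may therefore take $y=0$ whenever convenient. Admissibility and compactness give

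$$\operatorname{Re}\phi_0(v,y)\ge\cos(\alpha\pi/2)\int|1+i\langle v,x-y\rangle|^\alpha\,\eta(dx)\ge c(1+|v|)^\alpha,\tag{10}$$

locally uniformly in $y$.

### A.1. Two known facts

We include short proofs for completeness. See [10, 14, 24] for the first fact and [1] for the second.

**Lemma A.1.** *For $n\ge1$, $\ \mathbb E(1+i\langle v,M-y\rangle)^{-\theta-n}=\Lambda_n(v,y)$.*

*Proof.* Take $y=0$. For $s>0$ we have $\mathbb Ee^{-sT-i\langle u,Y\rangle}=e^{-\Phi(u,s)}$, where $\Phi(u,s)=\int(s+i\langle u,x\rangle)^\alpha\eta(dx)$. Differentiate $n$ times in $s$ by Faà di Bruno's formula, and then put $u=sv$. This gives

$$\mathbb E[T^ne^{-s(T+i\langle v,Y\rangle)}]=e^{-s^\alpha\phi_0}\sum_\pi\alpha^ks^{k\alpha-n}\prod_{j=1}^k(1-\alpha)_{n_j-1}\phi_{n_j}.$$

Multiply by $c_\theta s^{\theta+n-1}/\Gamma(\theta+n)$ and integrate over $s>0$. Fubini's theorem applies because $\mathbb ET^{-\theta}<\infty$, and by (4) the left side becomes the required expectation. On the right, use

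$$\int_0^\infty s^{\theta+k\alpha-1}e^{-s^\alpha\phi_0}\,ds=\alpha^{-1}\Gamma(\theta/\alpha+k)\,\phi_0^{-\theta/\alpha-k}.\qquad\square$$

**Lemma A.2.** *For $t>0$, one has $h(t\bar y)>0$ if and only if $y$ is interior to $C_\eta$.*

*Proof.* Let $\mathcal K$ be the closure of $\{t\bar x:t>0,\ x\in C_\eta\}$. Then $Z_\tau\in\mathcal K$ almost surely, so by continuity $h_\tau$ vanishes off the interior of $\mathcal K$.

Given finitely many points of the support of $\nu$, there is positive probability that the process has one jump near each of them before time $\tau$, while its other jumps have a small sum. So $Z_\tau$ has support $\mathcal K$, and $\{h_{1/2}>0\}$ is open and dense in $\mathcal K$. If $z$ is interior to $\mathcal K$, then $h_{1/2}(w)h_{1/2}(z-w)>0$ on a dense open subset of a neighborhood of $z/2$. Hence $h(z)>0$. $\square$

With (5), this proves the assertion on the positivity of $q$.

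### A.2. Convergence of averages

Put $A(\varepsilon)=Q(B(0,\varepsilon))/|B(0,\varepsilon)|$.

**Lemma A.3.** *If $\theta\le d$ and $0$ is interior to $C_\eta$, then $A(\varepsilon)\to q(0)$ as $\varepsilon\downarrow0$.*

*Proof.* Lower semicontinuity gives $\liminf A(\varepsilon)\ge q(0)$, so we may assume $q(0)<\infty$. Define

$$a(\rho,\lambda)=\mathbb P(|Y|\le\rho,\ T>\lambda),\qquad g(\lambda)=\int_\lambda^\infty h(0,t)\,dt,\qquad F(x)=\int_0^\infty h(x,t)\,dt.$$

The function $F$ is a lower semicontinuous version of the density of $Y$. It is bounded because $Y$ has an integrable characteristic function. It is positive everywhere by Lemma A.2, since $x/t$ is interior to $C_\eta$ for large $t$. Scaling and the identity $h_2=h*h$ give

$$2^{-d/\alpha}g(2^{-1/\alpha}\lambda)=\iiint_{t+t'>\lambda}h(x,t)\,h(-x,t')\,dx\,dt\,dt'.$$

The right side lies between $a(2,\lambda)\inf_{|x|\le2}F(x)$ and $2\|F\|_\infty\mathbb P(T>\lambda/2)$. Consequently,

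$$a(2,\lambda)\le Cg(\lambda/C),\qquad g(\lambda)\le C\min(1,\lambda^{-\alpha}).\tag{11}$$

We also have

$$\sum_{l\ge0}2^{l(d-\theta)}g(2^l)<\infty.\tag{12}$$

For $\theta<d$ the sum is at most $Cq(0)$, and for $\theta=d$ it converges by (11).

*Step 1: large radii.* We claim that

$$a(\rho,\lambda)\le C\rho^{-\alpha}g\big(\lambda/(C\rho)\big),\qquad\lambda\ge\rho\ge1.\tag{13}$$

Let $m=\lceil\rho^\alpha\rceil$, and let $Z^{(1)},\ldots,Z^{(m)}$ be the increments of the process over consecutive unit intervals. The events

$$E_j=\Big\{|Y^{(j)}|\le\rho,\ T^{(j)}>\lambda,\ \sum_{l\ne j}|Z^{(l)}|\le\rho\Big\},\qquad j=1,\ldots,m,$$

are disjoint because $\lambda\ge\rho$. The total variation $S_\tau$ of the process is an $\alpha$-stable subordinator, and $(m-1)^{1/\alpha}\le\rho$. Hence $\mathbb P(E_j)\ge a(\rho,\lambda)\,\mathbb P(S_1\le1)$. On each $E_j$ we have $|Y_m|\le2\rho$ and $T_m>\lambda$. By scaling,

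$$c\,m\,a(\rho,\lambda)\le a(2\rho m^{-1/\alpha},\lambda m^{-1/\alpha})\le a\big(2,\lambda/(2^{1/\alpha}\rho)\big),$$

and (13) follows from (11). Since $g(1)>0$, we deduce the weaker bound $a(\rho,\lambda)\le Cg(\lambda/(C\rho))$ for all $\rho\ge1$ and $\lambda>0$.

*Step 2: small radii.* We use the familiar separation of small and large jumps, as in [3]. Write $Z=Z'+Z''$, where $Z'=(Y',T')$ is the sum of the jumps of norm at most one, and $Z''=(Y'',T'')$ is independent of it. At time $1/2$, the small-jump process has moments of all orders and a bounded density. The density of $Z'$ is therefore at most $2\|h'_{1/2}\|_\infty\mathbb P(|Z'_{1/2}|\ge|z|/2)$, where $h'_{1/2}$ is the density at time $1/2$. This decays faster than any power of $|z|$.

Fix $L>d-\theta$. Conditioning on $Z''$ gives, for $\rho\le1\le\lambda$,

$$\rho^{-d}a(\rho,\lambda)\le C\lambda^{-L}+C\sum_{j\ge0}2^{-jL}\,\mathbb P(|Y''|\le2^j,\ T''>\lambda/2).$$

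The last probability is at most $a(2^{j+1},\lambda/2)/\mathbb P(|Y'|\le1)$. By Step 1,

$$\rho^{-d}a(\rho,\lambda)\le\bar g(\lambda):=C\lambda^{-L}+C\sum_{j\ge0}2^{-jL}g\big(\lambda/(C2^j)\big).\tag{14}$$

By (11) and (12),

$$\sum_{l\ge0}2^{l(d-\theta)}g(2^{l-j}/C)\le C(1+j)2^{j(d-\theta)}.$$

It follows that $\sum_{l\ge0}2^{l(d-\theta)}\bar g(2^l)<\infty$.

*Step 3: conclusion.* By (4),

$$A(\varepsilon)=c_\theta\,|B(0,\varepsilon)|^{-1}\,\mathbb E[T^{-\theta};\,|Y|<\varepsilon T].$$

Fix $l_0\ge0$. Since $h$ is bounded and continuous, the contribution of $\{T\le2^{l_0}\}$ tends to $c_\theta\int_0^{2^{l_0}}t^{d-\theta}h(0,t)\,dt\le q(0)$. The remainder is at most

$$C\varepsilon^{-d}\sum_{l\ge l_0}2^{-l\theta}a(2^{l+1}\varepsilon,2^l).$$

By (14), the terms with $2^{l+1}\varepsilon\le1$ contribute at most $C\sum_{l\ge l_0}2^{l(d-\theta)}\bar g(2^l)$. For $\varepsilon\le1/2$, (13) and $\theta+\alpha>0$ bound the other terms by

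$$C\varepsilon^{-d}g\big(1/(C\varepsilon)\big)\sum_{2^{l+1}\varepsilon>1}2^{-l\theta}(2^l\varepsilon)^{-\alpha}\le C\varepsilon^{\theta-d}g\big(1/(C\varepsilon)\big).$$

This tends to zero by (12). Let $\varepsilon\downarrow0$, and then $l_0\to\infty$. $\square$

### A.3. Proof of Theorem 3.1

First let $\theta>d$, so that $n=0$. For $s>0$, the function $x\mapsto\int_0^\infty e^{-st}h(x+ty,t)\,dt$ is continuous. Its Fourier transform at $sv$ is $e^{-s^\alpha\phi_0(v,y)}$. Fourier inversion gives

$$\int_0^\infty e^{-st}h(t\bar y)\,dt=(2\pi)^{-d}s^d\int e^{-s^\alpha\phi_0(v,y)}\,dv.$$

Multiply by $c_\theta s^{\theta-d-1}/\Gamma(\theta-d)$ and integrate over $s>0$. Fubini's theorem applies by (10), and we obtain the expression for $q(y)$ in (7) as an absolutely convergent integral. By (10) and dominated convergence, $q$ is continuous, so the averages converge to it as well.

Now let $\theta\le d$, so that $d<\kappa\le d+1$, and take $y=0\notin\partial C_\eta$. The first equality in (7) is Lemma A.3 at an interior point, and is trivial at an exterior point. By Lemma A.1,

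$$\int_{|v|\le R}\Lambda_n(v,0)\,dv=\mathbb E[R^dK(R|M|)],\qquad K(r)=\int_{|v|\le1}(1+irv_1)^{-\kappa}\,dv.$$

The mean of $v_1^{2m}$ over the unit ball is $(1/2)_m/(d/2+1)_m$. Expansion in powers of $r$, analytic continuation and Euler's integral therefore yield

$$\frac{K(r)}{|B(0,1)|}={}_2F_1\Big(\frac\kappa2,\frac{\kappa+1}2;\frac d2+1;-r^2\Big)=\mathbb E(1+r^2V)^{-(\kappa+1)/2},$$

where $V$ is $\mathrm{Beta}(\kappa/2,(d+2-\kappa)/2)$. Thus $K$ is positive and decreases to zero. By the duplication formula,

$$\int_{\mathbb R^d}K(|x|)\,dx=\pi^d\,\frac{\Gamma(\frac{\kappa-d}2)\,\Gamma(\frac{\kappa-d+1}2)}{\Gamma(\frac\kappa2)\,\Gamma(\frac{\kappa+1}2)}=(2\pi)^d\,\frac{\Gamma(\kappa-d)}{\Gamma(\kappa)}.$$

This is also the total mass of the positive measure $m(d\rho)=-K'(\rho)\,|B(0,\rho)|\,d\rho$, and

$$\mathbb E[R^dK(R|M|)]=\int_0^\infty A(\rho/R)\,m(d\rho).$$

If $q(0)<\infty$, then $A$ is bounded and dominated convergence gives (7). If $q(0)=\infty$, Fatou's lemma does. $\square$

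## APPENDIX B: PROOFS FOR SECTION 4

### B.1. Function spaces

We use the following standard properties of $\mathcal X^s(\mathbb R^m)$; see [20, 21, 23]. Here $1/p+1/p'=1$, and $\hat u(\xi)=\int e^{-i\langle\xi,z\rangle}u(dz)$.

**(S1)** The norm is translation invariant and satisfies Minkowski's integral inequality. For $L$ large enough, multiplication by $\varphi$ has operator norm at most $C\|\varphi\|_{C^L}$, and $C^L\subset\mathcal X^s_{\rm loc}$. The local spaces are invariant under diffeomorphisms. One has $\mathcal X^s\subset B^s_{p,\infty}\subset\mathcal X^{s'}$ for $s'<s$. Every finite measure lies in $B^{-m/p'}_{p,\infty}$.

**(S2)** If $0\ne\psi\in C_c^\infty(\mathbb R)$, then $u\otimes\psi\in\mathcal X^s(\mathbb R^{m+1})$ if and only if $u\in\mathcal X^s(\mathbb R^m)$. If $s\ge-m/p'$, $\lambda\ge1$ and $\epsilon>0$, the dilation $u\mapsto\lambda^{-m}u(\cdot/\lambda)$ has norm at most $C_\epsilon\lambda^\epsilon$. Both facts follow by interpolation between Sobolev spaces of integer order.

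**(S3)** For $s>0$, the locally bounded functions in $\mathcal X^s_{\rm loc}$, real or complex, are preserved by left composition with smooth maps.

**(S4)** Let $m=1$ and let $\mu$ be a finite measure. Consider a smooth Fourier multiplier that is homogeneous of degree $a$ for large $|\xi|$. If $\mu\in\mathcal X^s_{\rm loc}(I)$, then its image lies in $\mathcal X^{s-a}_{\rm loc}(I)$. The converse holds if the multiplier is nonzero for large $|\xi|$. Also, $u\in\mathcal X^{s+1}_{\rm loc}(I)$ if and only if $u'\in\mathcal X^s_{\rm loc}(I)$.

### B.2. Three lemmas

The idea is that, to leading order, $Q^{[\theta]}$ is obtained from $\nu$ by applying the Fourier multiplier $\Psi^{-\beta/\alpha}$. This multiplier need not be differentiable, so its mapping properties require proof.

Fix a smooth function $\chi_\infty$ that vanishes for $|\xi|\le1$ and equals one for $|\xi|\ge2$. For a finite signed measure $u$ on $\mathbb R^N$ and $\gamma\in\mathbb R$, let $A_\gamma u$ be the distribution with Fourier transform $\chi_\infty\Psi^\gamma\hat u$.

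**Lemma B.1.** *If $u\in\mathcal X^s$, then $A_\gamma u\in\mathcal X^{s-\alpha\gamma}$.*

*Proof.* Put $\delta=\alpha/2$. Let $\mathcal A$ be the algebra of functions of the form $\text{const}+\hat k$, where $\int(1+|z|)^\delta|k(z)|\,dz<\infty$. The weighted Wiener–Lévy theorem [9] states that $F\circ G\in\mathcal A$ whenever $G\in\mathcal A$ and $F$ is holomorphic near the closure of the range of $G$.

Given $\chi\in C_c^\infty(\mathbb R^N_*)$, choose $\chi_1=\hat k_1\in C_c^\infty(\mathbb R^N_*)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on the support of $\chi$. By (3), $\chi_1\Psi$ is the Fourier transform of

$$\int\{k_1-k_1(\cdot-z)\}\,\nu(dz).$$

The weighted norm of this function is at most $C\int\min(|z|,|z|^\delta)\,\nu(dz)<\infty$. Thus $G=\chi_1\Psi+1-\chi_1$ belongs to $\mathcal A$, and its range lies in a compact subset of the open right half-plane. Hence $\chi\Psi^\gamma=\chi G^\gamma=\hat k$, where $k$ has finite weighted norm. Replacing $\chi$ by $\xi_l\chi$ shows that $\nabla k$ does too.

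By homogeneity, $\chi(2^{-j}\xi)\Psi(\xi)^\gamma$ is the Fourier transform of $2^{j\alpha\gamma}k_j$, where $k_j=2^{jN}k(2^j\cdot)$. The Littlewood–Paley blocks therefore satisfy $\|\Delta_jA_\gamma u\|_p\le C2^{j\alpha\gamma}\|\Delta_ju\|_p$. This proves the lemma for Besov spaces.

For Sobolev spaces, apply the same construction to $\chi(\xi)|\xi|^{-\alpha\gamma}$, where $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$. It expresses the bounded multiplier $\Psi^\gamma|\xi|^{-\alpha\gamma}$ as $\sum_j\hat k_j$, and

$$\int_{|z|\ge2|w|}|k_j(z-w)-k_j(z)|\,dz\le C\min\{2^j|w|,(2^j|w|)^{-\delta}\}.$$

The sum of these bounds over $j$ is bounded uniformly in $w$, which is Hörmander's condition. By the Calderón–Zygmund theorem [21], the multiplier is bounded on $L^p$ for $1<p<\infty$, and hence on $H^s_p$. Finally, the multiplier $\chi_\infty|\xi|^{\alpha\gamma}$ maps $H^s_p$ into $H^{s-\alpha\gamma}_p$. $\square$

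Now fix $\zeta\in C_c^\infty(\mathbb R^N_*)$ and write $\zeta(z)=\int e^{i\langle\omega,z\rangle}\tilde\zeta(\omega)\,d\omega$, where $\tilde\zeta$ is a Schwartz function. For $k\ge1$, define

$$\zeta_k(z_1,\ldots,z_k)=\int\tilde\zeta(\omega)\prod_{j=1}^k(e^{i\langle\omega,z_j\rangle}-1)\,d\omega=\sum_{J\subset\{1,\ldots,k\}}(-1)^{k-|J|}\zeta\Big(\sum_{j\in J}z_j\Big).\tag{15}$$

We have $|\zeta_k|\le C\prod_j\min(1,|z_j|)$, and $\min(1,|z|)$ is $\nu$-integrable. So the image of $\zeta_k\,\nu^{\otimes k}$ under the map $(z_1,\ldots,z_k)\mapsto z_1+\cdots+z_k$ is a finite measure, which we denote by $\sigma_k$. Note that $\sigma_1=\zeta\nu$.

**Lemma B.2.** *If $\nu\in\mathcal X^s_{\rm loc}(\mathbb R^N_*)$, then $\sigma_k\in\mathcal X^s(\mathbb R^N)$ for every $k$.*

*Proof.* For $s<-N/p'$ this follows from (S1), so let $s\ge-N/p'$. By the second expression in (15), $\zeta_k$ vanishes when all the $z_j$ are small. We can therefore choose a smooth function $\psi$, with $0\le\psi\le1$, equal to zero near the origin and to one outside a small ball, such that $\zeta_k\prod_j(1-\psi(z_j))=0$.

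We first check that $\psi\nu\in\mathcal X^s$. Take a dyadic partition of unity $\chi(2^{-j}\cdot)$. The measure $\chi(2^{-j}\cdot)\nu$ is $2^{-j\alpha}$ times the dilation of $\chi\nu$ by $2^j$. By (S2) with $\epsilon<\alpha$, the norms of these measures are summable over $j\ge0$. Their sum differs from $\psi\nu$ by $\nu$ times a function in $C_c^\infty(\mathbb R^N_*)$, so $\psi\nu\in\mathcal X^s$.

Next, write

$$\zeta_k=\sum_{j=1}^k\zeta_k\,\psi(z_j)\prod_{l<j}(1-\psi(z_l)).$$

In the $j$th term, fix all variables except $z_j$. By the first expression in (15), the $C^L$ norm of $\zeta_k$ as a function of $z_j$ is at most $C\prod_{l\ne j}\min(1,|z_l|)$. This term thus contributes to $\sigma_k$ a mixture of translates of smooth multiples of $\psi\nu$. By (S1),

$$\|\sigma_k\|_{\mathcal X^s}\le C\,\|\psi\nu\|_{\mathcal X^s}\Big(\int\min(1,|z|)\,\nu(dz)\Big)^{k-1}<\infty.\qquad\square$$

**Lemma B.3.** *The measure $U=Q^{[\theta]}$ is locally finite on $\mathbb R^N_*$. For every $m\ge2$ and $|\xi|\ge1$,*

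$$\widehat{\zeta U}(\xi)=\sum_{k=1}^{m-1}b_k\,\Psi(\xi)^{-\theta/\alpha-k}\,\hat\sigma_k(\xi)+O(|\xi|^{-\theta-m\alpha}),\qquad b_k=\frac{c_\theta\,\Gamma(\theta/\alpha+k)}{\alpha\,k!}>0.\tag{16}$$

*Proof.* By (2), (4) and scaling, for $\varphi\ge0$,

$$\int\varphi\,dU=c_\theta\int_0^\infty r^{\theta-1}\,\mathbb E\varphi(rZ)\,dr=\frac{c_\theta}{\alpha}\int_0^\infty\tau^{\theta/\alpha-1}\,\mathbb E\varphi(Z_\tau)\,d\tau.$$

For small $\tau$ we have $\|\zeta h_\tau\|_1\le C\tau$, which is enough for convergence at zero because $\theta/\alpha>-1$.

For $\tau\ge1$, write $h_\tau=h_{1/2}*h_{\tau-1/2}$. Both factors vanish on $\{t<0\}$. On $\{t\le R\}$, each derivative of $h_\tau$ is therefore bounded by $C\,\mathbb P(T_{\tau-1/2}\le R)\le Ce^{-\tau}$. So $U$ is locally finite, and the range $\tau\ge1$ contributes a $C_c^\infty$ function to $\zeta U$.

For $\tau\le1$, we start from

$$\widehat{\zeta h_\tau}(\xi)=\int\tilde\zeta(\omega)\,e^{-\tau\Psi(\xi-\omega)}\,d\omega.$$

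Put

$$D_\omega(\xi)=\Psi(\xi)-\Psi(\xi-\omega)=\int e^{-i\langle\xi,z\rangle}(e^{i\langle\omega,z\rangle}-1)\,\nu(dz).$$

Then $|D_\omega|\le C|\omega|^\alpha$. By Fubini's theorem, $\int\tilde\zeta(\omega)D_\omega^k\,d\omega=\hat\sigma_k$ for $k\ge1$, while $\int\tilde\zeta(\omega)\,d\omega=\zeta(0)=0$. Taylor's formula along the segment from $\Psi(\xi)$ to $\Psi(\xi-\omega)$ gives

$$\Big|e^{-\tau\Psi(\xi-\omega)}-e^{-\tau\Psi(\xi)}\sum_{k=0}^{m-1}\frac{(\tau D_\omega)^k}{k!}\Big|\le C\tau^m|\omega|^{m\alpha}e^{-c\tau\min(|\xi|,|\xi-\omega|)^\alpha}.$$

Multiply this bound by $|\tilde\zeta(\omega)|\,\tau^{\theta/\alpha-1}$ and integrate over $\omega$ and $0<\tau\le1$. The region $|\omega|\le|\xi|/2$ gives $O(|\xi|^{-\theta-m\alpha})$. The complementary region gives a rapidly decreasing function of $\xi$, because $\tilde\zeta$ is a Schwartz function.

In the main terms with $k\ge1$, extending the integral in $\tau$ to $(0,\infty)$ costs $O(e^{-c|\xi|^\alpha})$. Evaluating the resulting gamma integrals yields (16). $\square$

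### B.3. Proof of Theorem 4.1

We begin with (ii). Recall that $\nu$ is a multiple of $\eta^{[-\alpha]}$. By taking $m$ large, we can make the remainder in (16), even after multiplication by $\chi_\infty\Psi^{\beta/\alpha}$, the Fourier transform of a $C^L$ function for any prescribed $L$. Low frequencies contribute smooth functions. Hence, modulo $C^L$ functions,

$$\zeta U\equiv\sum_{k=1}^{m-1}b_kA_{-\theta/\alpha-k}\,\sigma_k,\tag{17}$$

$$b_1\,\zeta\nu\equiv A_{\beta/\alpha}(\zeta U)-\sum_{k=2}^{m-1}b_kA_{1-k}\,\sigma_k.\tag{18}$$

The left sides have compact support, so it suffices to show that the right sides belong locally to the required spaces.

Suppose that $\nu\in\mathcal X^s_{\rm loc}$. By Lemmas B.1 and B.2, the $k$th term of (17) lies in $\mathcal X^{s+\theta+k\alpha}\subset\mathcal X^{s+\beta}$. Since $\zeta$ is arbitrary, $U\in\mathcal X^{s+\beta}_{\rm loc}$.

Conversely, suppose that $U\in\mathcal X^{s+\beta}_{\rm loc}$, and let $s'$ be such that $\nu\in\mathcal X^{s'}_{\rm loc}$. By (S1), any $s'<-N/p'$ has this property. The first term on the right of (18) lies in $\mathcal X^s$, and the others lie in $\mathcal X^{s'+\alpha}$. Therefore $\nu\in\mathcal X^{\min(s,s'+\alpha)}_{\rm loc}$. After finitely many repetitions we reach $\nu\in\mathcal X^s_{\rm loc}$. This proves (ii).

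The diffeomorphism $(x,t)\mapsto t\bar x$ carries $\mu\otimes t^{\gamma-1}dt$ to $\mu^{[\gamma]}$. By (S1) and (S2),

$$\mu^{[\gamma]}\in\mathcal X^s_{\rm loc}(\{t>0\})\quad\Longleftrightarrow\quad\mu\in\mathcal X^s_{\rm loc}(\mathbb R^d).\tag{19}$$

If $\eta$ has bounded support, then so does $Q$. Both extensions then vanish near every nonzero point with $t\le0$, and (i) follows from (ii) and (19). $\square$

### B.4. Proof of Corollaries 4.1 and 4.2

The measure $\nu$ is locally finite, so it lies locally in $B^0_{1,\infty}$. Theorem 4.1(ii) and (19) show that $Q$ lies locally in $B^\beta_{1,\infty}$. The assertions about $L^p$ and $\mathcal C^{\beta-d}$ follow from the embedding $B^\beta_{1,\infty}\subset B^{\beta-d/p'}_{p,\infty}$.

When $\beta>d$, the function $q$ is itself the continuous version of the density. Off $\partial C_\eta$ this follows from (7), and on $\partial C_\eta$ both versions vanish.

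Corollary 4.2 follows from Theorem 4.1(i) and two standard descriptions, for a positive measure $\eta$ with bounded support. First, $\eta\in H^{-\beta}_p$ means that the Bessel potential of $\eta$ of order $\beta$ is in $L^p$. For $\beta<d$, the Bessel kernel is comparable to $|x|^{\beta-d}$ near the origin and decays exponentially. Second, for $a>0$, one has $\eta\in\mathcal C^{-a}$ if and only if $\eta(B(x,r))\le Cr^{d-a}$ for all $x$ and $r\le1$.

Finally, a measure with an atom does not belong to $B^\epsilon_{1,\infty}$ or to $\mathcal C^{\epsilon-d}$ for any $\epsilon>0$. For $\beta<d$, its potential of order $\beta$ is not locally in $L^{d/(d-\beta)}$. This proves the sharpness in Corollary 4.1. $\square$

### B.5. Proof of Theorem 4.2

For a finite measure $\mu$ on $\mathbb R$, $a>0$ and $\operatorname{Im}z>0$, set

$$F_a\mu(z)=\int\{i(x-z)\}^{-a}\mu(dx)=\frac1{\Gamma(a)}\int_0^\infty\xi^{a-1}e^{i\xi z}\hat\mu(\xi)\,d\xi.$$

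We use the same symbol for its distributional boundary value on $\mathbb R$. Up to constant factors and smooth functions, $F_a\mu$ is obtained from $\mu$ by the multiplier $\chi_\infty\,\xi^{a-1}\mathbb I_{\{\xi>0\}}$. Since $\mu$ is real, $\operatorname{Re}F_a\mu$ is obtained by the multiplier $\chi_\infty|\xi|^{a-1}$. By (S4),

$$\mu\in\mathcal X^s_{\rm loc}(I)\quad\Longleftrightarrow\quad F_a\mu\in\mathcal X^{s+1-a}_{\rm loc}(I).\tag{20}$$

Let $\psi(z)=\int\{i(x-z)\}^\alpha\eta(dx)$. This function is $\alpha$-Hölder on the closed upper half-plane, and has positive real part there. Let $G$ be a primitive of $(i/\alpha)w^{-\beta/\alpha}$ on the right half-plane. Apply Lemma A.1 with $n=1$, $y=\operatorname{Re}z$ and $v=1/\operatorname{Im}z$. It gives $F_{\theta+1}Q=\psi^{-\beta/\alpha}F_{1-\alpha}\eta$, and so

$$\psi'=-i\alpha F_{1-\alpha}\eta,\qquad(G\circ\psi)'=F_{\theta+1}Q.$$

Both identities pass to the boundary in the sense of distributions. Put $\sigma=s+\alpha+1$. By (20) and (S4),

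$$\eta\in\mathcal X^s_{\rm loc}(I)\iff\psi\in\mathcal X^\sigma_{\rm loc}(I),\qquad Q\in\mathcal X^{s+\beta}_{\rm loc}(I)\iff G\circ\psi\in\mathcal X^\sigma_{\rm loc}(I).$$

The map $G$ is locally invertible and $\psi$ is continuous. For $\sigma>0$, the two conditions on the right are therefore equivalent by (S3). For $\sigma\le0$ both hold, because $\psi$ and $G\circ\psi$ are locally $\alpha$-Hölder. $\square$

## APPENDIX C: PROOF OF THEOREM 5.1

(i) Separating the first term of (1), as in Theorem 6.1(i) of [12], gives

$$M\overset d=X_1+(1-V_1)(M'-X_1).$$

Here $X_1$, $V_1$ and $M'$ are independent, and $M'$ has density $q_{\alpha,\beta}$. Thus a lower semicontinuous version of the density of $Q$ is

$$\tilde q(y)=C\int\eta(dx)\int_0^1b^{\beta-d-1}(1-b)^{-\alpha}\,q_{\alpha,\beta}\Big(x+\frac{y-x}b\Big)\,db.$$

At an interior point, (7) gives $q(y)\ge\tilde q(y)$. The function $q_{\alpha,\beta}$ is positive at $y$ and lower semicontinuous, so it is bounded below by a positive constant on some ball $B(y,2\delta)$. Restricting the integral to $|x-y|<b\delta$, we obtain

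$$q(y)\ge c\int_0^1b^{\beta-d-1}\,\eta(B(y,b\delta))\,db.$$

This is infinite when $\mathscr R(y)=\infty$.

(ii) The case $\theta>1$ is covered by Theorem 3.1, so let $n\in\{1,2\}$. Put $w=1+iv(x-y)$. By the Cauchy–Schwarz inequality and (10),

$$|\phi_1|^2\le\int|w|^\alpha\,d\eta\int|w|^{\alpha-2}\,d\eta\le C|\phi_0|\int|w|^{\alpha-2}\,d\eta.$$

For both values of $n$, it follows that $|\Lambda_n|\le C(1+|v|)^{-\beta}\int|w|^{\alpha-n}\,d\eta$. Since $\beta+n-\alpha=\kappa>1$, splitting the integral at $v=1/|x-y|$ gives

$$\int_1^\infty v^{-\beta}|w|^{\alpha-n}\,dv\le C\Big(1+\int_0^1r^{\beta-2}\,\mathbb I_{\{|x-y|<r\}}\,dr\Big).$$

Hence $\int|\Lambda_n|\,dv\le C(1+\mathscr R(y))<\infty$, and $q(y)<\infty$ by (7).

(iii) Suppose that $\dim\Sigma>a$ for some $a$ with $d-\beta<a<d$. The set $\Sigma$ is Borel. Frostman's lemma [15] provides a nonzero measure $\mu$, with compact support in $\Sigma$, such that $\mu(B(x,r))\le r^a$ for all $x$ and $r$. Thus $\mu\in B^{a-d}_{\infty,\infty}$.

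By Corollary 4.1, $q$ belongs locally to $B^{d-a}_{1,1}$. If $\varphi_\varepsilon$ is a nonnegative mollifier with compact support, duality shows that $\int(\varphi_\varepsilon*q)\,d\mu$ stays bounded as $\varepsilon\downarrow0$. Lower semicontinuity and Fatou's lemma then give $\int q\,d\mu<\infty$, which is a contradiction.

To attain the bound, take a compact set $E$ of dimension $d-\beta$ that carries a probability measure $\mu$ with $\mu(B(y,r))\ge cr^{d-\beta}$ for $y\in E$ and $r\le1$. A product of Cantor sets will do, or a single point if $\beta=d$. Let $\eta$ be the average of $\mu$ and the uniform law on a ball containing $E$ in its interior. Then $E\subset\Sigma$ by (i).

(iv) If $\beta>d$, continuity follows from Corollary 4.1. If $\beta\le d$, any atom of $\eta$ in the interior of $C_\eta$ belongs to $\Sigma$ by (i). By (7), no version of the density is bounded near such a point. $\square$
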